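\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\renewcommand{\a}{\mathfrak{a}}

\begin{document}

\title[A Lax equation and quantization of dynamical $r$-matrices]
{A Lax equation and quantization of completely degenerate
dynamical $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Etingof and
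Nikshych which classifies and quantizes completely degenerate dynamical
$r$-matrices. The quantization comes from one linear recursion, which
integrates a Lax equation with the Planck constant as time.
\end{abstract}
\maketitle

\section{Introduction}

Let $\a$ be an Abelian subalgebra of a finite-dimensional complex Lie
algebra $\g$. A skew-symmetric dynamical $r$-matrix is \emph{completely
degenerate} if its values lie in $\g\wedge\a$. By a theorem of Etingof
and Nikshych \cite[Theorem 4.3]{EN}, such $r$-matrices are the logarithmic
derivatives of group-valued functions $\gamma(\lambda)$ which act on
$\a^*$ as the Jacobian of a map $f$, and all of them can be quantized.
The purpose of this note is to give a simpler proof of this theorem.

The difficulty in the quantization is to deform $\gamma(\lambda)$ to an
element which conjugates the weight $h$ into the difference quotient
\[
F=\frac{f(\lambda)-f(\lambda-\hbar h)}{\hbar}.
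\]
Our observation is that $F$ satisfies a Lax equation
$\hbar\,\partial_\hbar F=[\xi,F]$, with $\xi$ given by the fundamental
theorem of calculus. Hence $F$ is conjugate to its value at $\hbar=0$, and
the conjugating element solves $\hbar\,\partial_\hbar u=\xi u$. No
series has to be reordered in the enveloping algebra.

The proof in \cite{EN} uses an infinite-dimensional extension of a Lie
group, a Lie algebra analogue of a classification theorem proved there for
finite groups, and a commutation identity for an explicit series. We need
none of the three. This also closes a gap, since the commutation identity
fails as printed (Remark~\ref{gap}). The other quantization theorems known
to us rest on deeper tools and do not cover all completely degenerate
$r$-matrices. Xu \cite{X} treats splittable $r$-matrices by Fedosov's
method. Calaque \cite{C} uses formality theorems to treat $r$-matrices
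formal in $\lambda$, when $\a$ has a complement which is $\a$-invariant or
is a subalgebra. Beyond basic Lie theory, we use only the Poincar\'e lemma
and the Frobenius theorem.

Section 2 reduces the construction of a twist to the conjugation problem
above.

Section 3 solves this problem and works out an example.

Section 4 contains the statement of the theorem and completes its proof.

\textbf{Credits.} The theorem, the conjugation problem, and its use through
formula (\ref{J}) are due to \cite{EN}; a formula of this type for $sl(2)$
appears earlier in \cite{BBB}. The classical statements in Section 4 are
proved along the plan of \cite{EN}, with the tensor computations replaced
by the Schouten bracket, as in \cite{X}. Finding a conjugation by
differentiating along a path is a standard device \cite{M,L}. What is new
is its application in Section 3.

\section{Vertex-IRF transformations}

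\subsection{Definitions and notation}

Functions on $\a^*$ are holomorphic on a small ball around $0$, and $\OO$
is the algebra of scalar functions on this ball. Fix dual bases $\{y_i\}$
of $\a$ and $\{y^i\}$ of $\a^*$, and let $\partial_i$ be the derivative
along $y^i$. We put $a\wedge b=a\otimes b-b\otimes a$.

Let $\n$ be the normalizer of $\a$ in $\g$, and $N$ its simply connected
Lie group. For $g\in N$ write $\bar g=\Ad_g|_\a$. Both $N$ and $\n$ act on
$\a^*$ from the right, by $\mu\cdot g=\mu\circ\bar g$ and
$\mu\cdot X=\mu\circ\ad X|_\a$. For a function $\gamma:\a^*\to N$ and
$\mu\in\a^*$ set
\[
p_i=(\partial_i\gamma)\gamma^{-1},\qquad
p_\mu=\sum_i\mu(y_i)\,p_i,\qquad
r_\gamma=\sum_i p_i\wedge y_i .
\]
The $p_i$ satisfy the Maurer--Cartan equation
\begin{equation}\label{MC}
\partial_ip_j-\partial_jp_i-[p_i,p_j]=0 .
\end{equation}

We call $\gamma$ \emph{admissible} if $\bar\gamma^*=f'$ for some
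$f:\a^*\to\a^*$, that is, if $f'(\lambda)\nu=\nu\cdot\gamma(\lambda)$ for
all $\nu$. The derivative of $\nu\cdot\gamma$ along $\mu$ is
$(\nu\cdot p_\mu)\cdot\gamma$. So, by the Poincar\'e lemma, $\gamma$ is
admissible if and only if
\begin{equation}\label{sym}
\nu\cdot p_\mu=\mu\cdot p_\nu\qquad\text{for all }\mu,\nu\in\a^*.
\end{equation}

Identify $U(\a)$ with the algebra of polynomials on $\a^*$, and denote by
$\Phi(h)$ the element corresponding to a polynomial $\Phi$. For
$\a^*$-valued $\Phi$ this is read componentwise; in particular, $h$ itself
has components $y_i$. Superscripts indicate tensor factors, so that
$x^{12}=\Delta(x)$, $J^{12,3}=(\Delta\otimes\id)J$, and so on. If a tensor
$a(\lambda)$ has $1$ in its $j$th factor, we put
\[
a(\lambda-\hbar h^{(j)})=\exp\Bigl(-\hbar\sum_i y_i^{(j)}\partial_i\Bigr)a .
\]
On such tensors this shift is an algebra homomorphism.

\begin{definition}\label{twist}
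A \emph{dynamical twist} is an element $J=1+\hbar\rho+O(\hbar^2)$ of
$(\OO\otimes U(\g)^{\otimes2})[[\hbar]]$ which has zero weight (commutes
with $h^{(1)}+h^{(2)}$) and satisfies
$(\eps\otimes\id)J=(\id\otimes\eps)J=1$ and
\begin{equation}\label{DTE}
J^{12,3}(\lambda)\,J^{12}(\lambda-\hbar h^{(3)})
=J^{1,23}(\lambda)\,J^{23}(\lambda).
\end{equation}
It \emph{quantizes} $r$ if its $R$-matrix $(J^{21})^{-1}J$ is
$1+\hbar r+O(\hbar^2)$, that is, if $r=\rho-\rho^{21}$.
\end{definition}

\subsection{The twist of a transformation}

Until the end of Section 3, fix an admissible $\gamma$ and a corresponding
$f$. Let $H_0=\OO\otimes U(\n)$. Adjoin $\gamma$ to it as a group-like
element: let $H=\bigoplus_{k\in\mathbb Z}H_0\gamma^k$ be the skew Laurent
polynomial ring with
\[
\gamma a\gamma^{-1}=\Ad_\gamma a\quad(a\in H_0),\qquad
\Delta(\gamma)=\gamma\otimes\gamma,\qquad \eps(\gamma)=1 .
\]
Tensor powers of $H$ are taken over the central subalgebra $\OO$. Since
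$\partial_i(\Ad_\gamma a)=[p_i,\Ad_\gamma a]+\Ad_\gamma\partial_ia$, the
rule $\partial_i\gamma=p_i\gamma$ extends $\partial_i$ to a derivation of
$H$. These derivations commute with each other by (\ref{MC}), and with
$\Delta$ and $\eps$ because $p_i$ is primitive. Thus shifts make sense
over $H$. Put
\[
F(\lambda,\mu)=\hbar^{-1}\bigl(f(\lambda)-f(\lambda-\hbar\mu)\bigr)
=\mu\cdot\gamma(\lambda)+O(\hbar).
\]

\begin{proposition}\label{coboundary}
Let $x=u\gamma$, where $u\in1+\hbar H_0[[\hbar]]$ and $\eps(u)=1$.
Suppose that
\begin{equation}\label{conj}
x\,h\,x^{-1}=F(\lambda,h).
\end{equation}
Then the element $J$ defined by
\begin{equation}\label{J}
J(\lambda)\,x^1(\lambda-\hbar h^{(2)})\,x^2(\lambda)=x^{12}(\lambda)
\end{equation}
is a dynamical twist which quantizes $r_\gamma$.
\end{proposition}

In the language of \cite{EN}, $x$ is a vertex-IRF transformation from
$1\otimes1$ to $J$.

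\begin{proof}
\emph{Classical limit.} The factor $1\otimes\gamma$ cancels from
(\ref{J}), leaving
\[
J=u^{12}\,(u^2)^{-1}\,T^{-1}\,u^1(\lambda-\hbar h^{(2)})^{-1},\qquad
T=\gamma^1(\lambda-\hbar h^{(2)})\,\gamma^1(\lambda)^{-1}.
\]
All derivatives of $\gamma$ lie in $H_0\gamma$, so $T$ and $J$ have
coefficients in $\OO\otimes U(\n)^{\otimes2}$. Also
$T=1-\hbar\sum p_i\otimes y_i+O(\hbar^2)$. If $u=1+\hbar u_1+\cdots$, then
\[
\rho=\sum_ip_i\otimes y_i+\bigl(\Delta(u_1)-u_1\otimes1-1\otimes u_1\bigr).
\]
The term in parentheses is symmetric, so $\rho-\rho^{21}=r_\gamma$.

\emph{Zero weight.} By (\ref{conj}), conjugation by
$x^1(\lambda-\hbar h^{(2)})x^2(\lambda)$ takes $h^{(1)}+h^{(2)}$ to the
telescoping sum
\[
F(\lambda-\hbar h^{(2)},h^{(1)})+F(\lambda,h^{(2)})
=F(\lambda,h^{(1)}+h^{(2)}).
\]
Conjugation by $x^{12}$ does the same. Hence $J$ commutes with
$\Delta(F(\lambda,h))$. Modulo $\hbar$, the components of $F(\lambda,h)$
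form the basis $\Ad_\gamma y_i$ of $\OO\otimes\a$, so they topologically
generate the $\OO[[\hbar]]$-algebra $(\OO\otimes U(\a))[[\hbar]]$.
Therefore $J$ commutes with $\Delta(\a)$.

\emph{Twist equation.} Multiply each side of (\ref{DTE}) on the right by
the invertible element
$x^1(\lambda-\hbar h^{(2)}-\hbar h^{(3)})\,x^2(\lambda-\hbar h^{(3)})\,
x^3(\lambda)$. Its first factor commutes with $J^{23}$, since $J$ has zero
weight. So, by (\ref{J}), the two sides become
\[
J^{12,3}\,x^{12}(\lambda-\hbar h^{(3)})\,x^3(\lambda)
\quad\text{and}\quad
J^{1,23}\,x^1(\lambda-\hbar h^{(2)}-\hbar h^{(3)})\,x^{23}(\lambda).
\]
Applying $\Delta\otimes\id$ and $\id\otimes\Delta$ to (\ref{J}) shows that
both equal $x^{123}$. Applying $\eps\otimes\id$ and $\id\otimes\eps$ to
(\ref{J}) gives the counit conditions.
\end{proof}

\section{Construction and an example of vertex-IRF transformations}

Let $\xi=\sum_s\xi_se_s$ be a polynomial map $\a^*\to\n$, where $\{e_s\}$
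is a basis of $\n$. Put $\xi(h)=\sum_s\xi_s(h)e_s\in U(\n)$. The derivation
$\ad e_s$ of $U(\a)$ is the linear vector field $\mu\mapsto\mu\cdot e_s$.
Hence, for every polynomial $\Phi$ on $\a^*$,
\begin{equation}\label{bracket}
[\xi(h),\Phi(h)]=\Psi(h),\qquad\text{where }
\Psi(\mu)=\Phi'(\mu)\bigl(\mu\cdot\xi(\mu)\bigr).
\end{equation}
The same holds for power series $\xi,\Phi$, with $\hbar h$ in place of $h$.

\begin{proposition}\label{existence}
There exists $u\in1+\hbar H_0[[\hbar]]$ with $\eps(u)=1$ such that
$x=u\gamma$ satisfies \textup{(\ref{conj})}.
\end{proposition}

\begin{proof}
Regard $\lambda$ as a parameter, and for small $\mu$ put
\begin{gather*}
\varphi(\mu)=f(\lambda)-f(\lambda-\mu),\qquad
z(\mu)=\varphi(\mu)\cdot\gamma(\lambda-\mu)^{-1},\\
\xi(\mu)=-\int_0^1p_{z(t\mu)}(\lambda-t\mu)\,dt\ \in\ \n .
\end{gather*}
All three functions vanish at $\mu=0$, and their Taylor coefficients in
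$\mu$ are holomorphic in $\lambda$ on our ball. Since
$\varphi'(\mu)\nu=\nu\cdot\gamma(\lambda-\mu)$, the product rule and
(\ref{sym}) give
\[
z'(\mu)\nu=\nu+z(\mu)\cdot p_\nu(\lambda-\mu)
=\nu+\nu\cdot p_{z(\mu)}(\lambda-\mu).
\]
Integrating along the segment from $0$ to $\mu$, we get
$z(\mu)=\mu-\mu\cdot\xi(\mu)$. Now apply $\varphi'(\mu)$, which takes
$z(\mu)$ to $\varphi(\mu)$:
\[
\varphi'(\mu)\mu-\varphi(\mu)=\varphi'(\mu)\bigl(\mu\cdot\xi(\mu)\bigr).
\]
Substitute $\mu=\hbar h$ and divide by $\hbar$. By (\ref{bracket}), the
result is the Lax equation
\begin{equation}\label{Lax}
\hbar\,\partial_\hbar F=[\xi(\hbar h),F]
\qquad\text{for } F=F(\lambda,h)=\hbar^{-1}\varphi(\hbar h).
\end{equation}

Write $\xi(\hbar h)=\sum_{k\ge1}\hbar^kb_k$ with $b_k\in H_0$, and define
$u=\sum_{k\ge0}\hbar^ku_k$ by
\begin{equation}\label{recursion}
u_0=1,\qquad u_k=\frac1k\sum_{j=1}^kb_j\,u_{k-j}.
\end{equation}
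Then $\hbar\,\partial_\hbar u=\xi(\hbar h)u$, and $\eps(u)=1$ because
$\eps(b_j)=0$. By (\ref{Lax}), $u^{-1}Fu$ does not depend on $\hbar$. So it
equals its constant term $h\cdot\gamma=\gamma h\gamma^{-1}$, which is
(\ref{conj}).
\end{proof}

\begin{example}\label{axb}
Let $\g$ have the basis $X,Y$ with $[X,Y]=Y$, and let $\a=\C Y$. Given $f$
with $f'(0)\ne0$, take $\gamma=\exp(X\log f')$, so that
$r_\gamma=(f''/f')\,X\wedge Y$. Equation (\ref{conj}) reads
\[
uYu^{-1}=qY,\qquad
q=\frac{f(\lambda)-f(\lambda-\hbar Y)}{\hbar f'(\lambda)\,Y}.
\]
The algebra $U(\g)$ acts faithfully on $\C[Y]$, with $X=Y\,d/dY$. Here
$\xi$ takes values in $\C X$, so $u$ fixes the polynomial $1$ and therefore
sends $Y^m$ to $q^mY^m$. Thus the solution of (\ref{recursion}) is
$u=\sum_k(\log q)^kX^k/k!$. Up to the ordering of $X$ and $Y$, the element
$u\gamma$ is the one in \cite[Example 3.7]{EN}.
\end{example}

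\section{Completely degenerate dynamical $r$-matrices}

A skew-symmetric \emph{classical dynamical $r$-matrix} is a function
$r:\a^*\to\wedge^2\g$ which has zero weight ($[y,r]=0$ for $y\in\a$) and
satisfies
\begin{equation}\label{CDYBE}
dr+\tfrac12[r,r]=0,\qquad\text{where } d=\sum_iy_i\wedge\partial_i .
\end{equation}
The bracket is the Schouten bracket, which on $\wedge^2\g$ is the symmetric
bilinear map $[a\wedge b,t]=a\wedge[b,t]-b\wedge[a,t]$. In tensor notation
\begin{align*}
dr&=\sum_i\bigl(y_i^{(1)}\partial_ir^{23}-y_i^{(2)}\partial_ir^{13}
+y_i^{(3)}\partial_ir^{12}\bigr),\\
\tfrac12[r,r]&=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}],
\end{align*}
so (\ref{CDYBE}) is the usual classical dynamical Yang-Baxter equation.
Complete degeneracy means that the image of $r$ in $\wedge^2(\g/\a)$
vanishes.

Let $G$ be the simply connected group of $\g$. A \emph{gauge
transformation} \cite[Section 2]{ES} is a function $g$ from $\a^*$ to the
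centralizer of $\a$ in $G$. It acts by
\[
r^g=\Ad_gr+\sum_i(\partial_ig)g^{-1}\wedge y_i .
\]
The formula for $r_\gamma$ makes sense for $G$-valued functions as well,
and is compatible with the natural map $N\to G$. The product rule gives
$(r_\gamma)^g=r_{g\gamma}$.

\begin{theorem}[{\cite[Theorem 4.3]{EN}}]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] If $\gamma:\a^*\to N$ is admissible, then $r_\gamma$ is a
completely degenerate dynamical $r$-matrix.
\item[(ii)] Conversely, each completely degenerate dynamical $r$-matrix
equals $r_\gamma$ for an admissible $\gamma$ with $\gamma(0)=1$. Two such
functions $\gamma_1,\gamma_2$ give gauge equivalent $r$-matrices exactly
when $\bar\gamma_1=\bar\gamma_2$.
\item[(iii)] Each completely degenerate dynamical $r$-matrix is quantized
by a dynamical twist.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) rest on the same computation.

\begin{lemma}\label{curvature}
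Let $r=\sum_ip_i\wedge y_i$, with arbitrary functions $p_i:\a^*\to\g$. Then
$r$ has zero weight if and only if the $p_i$ take values in $\n$ and
satisfy \textup{(\ref{sym})}. In that case
\begin{equation}\label{curv}
dr+\tfrac12[r,r]
=-\sum_{i<j}\bigl(\partial_ip_j-\partial_jp_i-[p_i,p_j]\bigr)
\wedge y_i\wedge y_j .
\end{equation}
\end{lemma}

\begin{proof}
For $y\in\a$ we have $[y,r]=-\sum_i[p_i,y]\wedge y_i$. This vanishes if and
only if $[p_i,y]=\sum_jS_{ij}y_j$ with a symmetric matrix $S$. Since
$S_{ij}=(y^j\cdot p_i)(y)$, the first claim follows. If $r$ has zero
weight, then
\[
[r,r]=-\sum_iy_i\wedge[p_i,r]
=\sum_{i,j}[p_i,p_j]\wedge y_i\wedge y_j+\sum_jp_j\wedge[y_j,r],
\]
and the last sum is zero. Together with
$dr=-\sum_{i,j}\partial_ip_j\wedge y_i\wedge y_j$ this gives (\ref{curv}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) This follows from Lemma~\ref{curvature}, (\ref{MC}) and (\ref{sym}).

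(ii) Write the given $r$-matrix as $r=\sum p_i\wedge y_i$. By the lemma,
the $p_i$ take values in $\n$, and the vanishing of (\ref{curv}) shows that
they satisfy (\ref{MC}) modulo $\a$. By the Frobenius theorem, their images
in $\n/\a$ are the right logarithmic derivatives of a function with values
in the simply connected group of $\n/\a$, equal to $1$ at $0$. Lift it
locally to $\gamma_0:\a^*\to N$ with $\gamma_0(0)=1$. Then
$C=r-r_{\gamma_0}$ takes values in $\wedge^2\a$. So $r_{\gamma_0}$ has zero
weight. By the lemma, $\gamma_0$ is admissible and $r_{\gamma_0}$ satisfies
(\ref{CDYBE}).

The Schouten bracket of $C$ with any element of zero weight vanishes.
Subtracting the equations (\ref{CDYBE}) for $r$ and $r_{\gamma_0}$, we
therefore get $dC=0$. On functions with values in $\wedge^\bullet\a$, the
operator $d$ is the de Rham differential of $\a^*$. Hence
$C=\sum\partial_i\alpha\wedge y_i$ for some $\alpha:\a^*\to\a$ with
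$\alpha(0)=0$. The function $\gamma=e^\alpha\gamma_0$ is admissible, since
$\bar\gamma=\bar\gamma_0$. As $\Ad_{e^\alpha}$ fixes elements of zero
weight,
\[
r_\gamma=(r_{\gamma_0})^{e^\alpha}=r_{\gamma_0}+C=r .
\]

If $\bar\gamma_1=\bar\gamma_2$, then $\gamma_2\gamma_1^{-1}$ is a gauge
transformation taking $r_{\gamma_1}$ to $r_{\gamma_2}$. For the converse,
note that $r_\gamma$ determines the $p_i$ modulo $\a$, hence the operators
$\ad p_i|_\a=(\partial_i\bar\gamma)\bar\gamma^{-1}$. So it determines
$\bar\gamma$ once $\bar\gamma(0)=1$. Thus $r_{\gamma_2}=r_{g\gamma_1}$ for
a gauge transformation $g$ implies
$\bar\gamma_2=\overline{g\gamma_1}=\bar\gamma_1$.

(iii) By (ii), $r=r_\gamma$ with $\gamma$ admissible. Take $u$ from
Proposition~\ref{existence} and apply Proposition~\ref{coboundary}.
\end{proof}

\begin{remark}
Two conventions deserve comment. The normalization $\gamma(0)=1$ is not
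written in the statement in \cite{EN}. Since $r_{\gamma c}=r_\gamma$ for
constant $c\in N$, it loses nothing, and without it the criterion in (ii)
must read ``$\bar\gamma_1^{-1}\bar\gamma_2$ is constant''. Also,
\cite[Section 3]{EN} writes the classical limit as $\rho^{21}-\rho$. The
sign in Definition~\ref{twist} is the one compatible with equations
(\ref{DTE}) and (\ref{CDYBE}), both of which are as in \cite{EN}.
\end{remark}

\begin{remark}\label{gap}
The arXiv text of \cite{EN} asserts (\ref{conj}) for the series
\[
x=\sum_{m\ge1}\frac{(-1)^{m-1}}{m!}\,\gamma^{(m-1)}(\lambda)(\hbar h)^{m-1}.
\]
Take $f=e^\lambda$ and $\gamma=e^{\lambda X}$ in Example~\ref{axb}. At
$\lambda=0$ this series is
$1-\frac{\hbar}{2}XY+\frac{\hbar^2}{6}X^2Y^2-\cdots$, and the relation
$YX=(X-1)Y$ gives
\[
xY-\frac{1-e^{-\hbar Y}}{\hbar}\,x=\frac{\hbar^2}{12}(X+2)Y^3+O(\hbar^3).
\]
If the powers of $Y$ in $x$ are put on the left instead, the difference is
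$\frac{\hbar^2}{12}Y^3X+O(\hbar^3)$. So this series cannot take the place
of (\ref{recursion}). It averages the group elements
$\gamma(\lambda-t\hbar h)$ over $0\le t\le1$, and such an average need not
normalize $U(\a)[[\hbar]]$. In Proposition~\ref{existence} the average is
taken in the Lie algebra, where normalizing is a linear condition.
\end{remark}

\end{document}
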